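# A short proof of conformal welding for critical Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holden and Powell proved that an independent SLE₄ cuts a (2,1)-quantum wedge into two independent (2,2)-quantum wedges whose boundary lengths agree along the curve. We give a short proof by letting $\gamma\uparrow2$ directly in Sheffield's subcritical cutting theorem. The main point is that the two pieces do not drift to scale $0$ or $\infty$ in the limit. This follows from Koebe's theorems and a first-moment bound.

## 1. Introduction

We reprove the main theorem of Holden and Powell [HP, Theorem 1.2].

**Theorem.** *Let $(\mathbb H,h,0,\infty)$ be a $(2,1)$-quantum wedge, and let $\eta$ be an independent $\mathrm{SLE}_4$ from $0$ to $\infty$. Let $D^-$ and $D^+$ be the left and right components of $\mathbb H\setminus\eta$. Then the surfaces $(D^\pm,h|_{D^\pm},0,\infty)$ are independent $(2,2)$-quantum wedges, and their quantum boundary lengths along $\eta$ agree.*

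**Previous work.** Sheffield [S] proved the analogue for $\gamma<2$. The proof in [HP] starts from his work and from the convergence of subcritical to critical chaos, due to Aru, Powell and Sepúlveda [APS]. It then has two long stages.

1. It constructs a stationary critical quantum zipper, using limits of reverse Loewner flows and the welding uniqueness theorem of [MMQ].
2. It identifies the two sides by zooming in at a typical point of the critical measure. This uses truncated derivative martingales, rooted measures and convergence of conditional laws.

Powell and Sepúlveda [PS] later gave a different proof that the two lengths agree. It uses the Minkowski content of SLE and a limit $\kappa\uparrow4$, and does not address the laws or the independence of the two surfaces. I know of no proof of the full theorem other than that of [HP].

**What is new.** We keep the two starting points of [HP], stated as Inputs A and B below, and remove both stages. No zipper, uniqueness theorem, rooted measure, Minkowski content or moment estimate for chaos is used. Two elementary lemmas replace them.

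- Lemma 1 shows that the uniformizing maps of the two sides of $\mathrm{SLE}_\kappa$ converge as $\kappa\uparrow4$.
- Lemma 2, the main new ingredient, bounds a smoothed substitute for boundary length uniformly over all cuts. Unlike critical length, this substitute has finite mean.

The laws, the independence and the equality of lengths then follow from one passage to the limit.

The idea of letting $\gamma\uparrow2$ is from [HP], and it has been used for other cutting theorems in [KMS, AG]. We use no result of [HP]. We do not reprove their dynamic zipper statement [HP, Theorem 1.5], which the Theorem no longer requires.

## 2. Definitions and inputs

### Surfaces

For $\gamma\in(0,2]$ put $Q=2/\gamma+\gamma/2\ge2$. For a field $h$ and a conformal map $\varphi$, write
$$h\bullet\varphi=h\circ\varphi+Q\log|\varphi'|.$$
A quantum surface is an equivalence class under these changes of coordinates. For $\lambda>0$ we write $h\bullet\lambda$ when the map is $z\mapsto\lambda z$.

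Fields take values in the Polish space $H^{-1}_{\rm loc}(\mathbb H)$. The map $(h,\varphi,Q)\mapsto h\bullet\varphi$ is continuous when univalent maps $\varphi:\mathbb H\to\mathbb H$ carry the locally uniform topology. Indeed, if $\varphi_n\to\varphi$, the operators $h\mapsto h\circ\varphi_n$ are locally uniformly bounded and converge on smooth functions.

### Wedges

Let $\Gamma$ be the free boundary Gaussian free field on $\mathbb H$ with mean zero on the unit semicircle. Let $\Gamma^\circ$ be $\Gamma$ minus its averages on semicircles about $0$. It has covariance
$$G(z,z')=\log\frac{\max(|z|,|z'|)^2}{|z-z'|\,|z-\overline{z'}|}\le 2\log\frac{\max(|z|,|z'|)}{|z-z'|}.\tag{1}$$
Its law is invariant under dilations and under the reflection $z\mapsto-\bar z$.

Let $\mathbf B$ and $B$ be standard Brownian motions from $0$ in $\mathbb R^3$ and $\mathbb R$, independent of each other and of $\Gamma$. Let $\mathbf e$ be a unit vector. For $a\ge0$ set
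$$X^a_s=\begin{cases}-|\mathbf B_{2s}+as\,\mathbf e|,&s\ge0,\\ B_{-2s}-as,&s\le0,\end{cases}
\qquad\quad w^{\gamma,a}(z)=\Gamma^\circ(z)+X^a_{-\log|z|}-Q\log|z|.$$

The **$(\gamma,\alpha)$-quantum wedge** is the surface $(\mathbb H,w^{\gamma,Q-\alpha},0,\infty)$. The field $w^{\gamma,a}$ is its **last-exit embedding**, the unique one in which the last zero of $X$ is at time $0$. Thus the $(2,1)$-wedge has field $w^{2,1}$ and the $(2,2)$-wedge has field $w^{2,0}$.

This is the definition used in [HP]. For $a=0$, the process $|\mathbf B|$ is a three-dimensional Bessel process. For $a>0$, by [RP], $(X^a_s)_{s\geq0}$ has the law of $B_{2s}-as$ conditioned to stay negative.

For $a>0$, Sheffield centres $X$ at its first zero instead, which gives the same surface. Indeed, by the classical last-exit decomposition, Brownian motion with drift $\pm a$ is a Brownian bridge from $0$ to $0$ followed by an independent path conditioned not to return to $0$. The bridge is reversible, and the law of its duration does not depend on the sign of the drift. So both definitions concatenate the same three independent pieces.

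### Boundary length

With $h_\varepsilon$ denoting semicircle averages, define the measures
$$\nu_h^\gamma=\frac1{4-2\gamma}\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/4}e^{\gamma h_\varepsilon/2}\,dx\quad(\gamma<2),\qquad
\nu^2_h=\lim_{\varepsilon\to0}\Big(\log\frac1\varepsilon-\frac{h_\varepsilon}2\Big)\varepsilon\, e^{h_\varepsilon}\,dx .$$
The limits are in probability. We use the following standard facts [DS, DRSV, P]: for $\gamma\le 2$ the measure $\nu^\gamma_\Gamma$ exists, is locally finite and has no atoms, and adding a continuous function $f$ to the field multiplies it by $e^{\gamma f/2}$.

As usual, the length measure of a wedge is carried to its other parametrizations by the conformal maps. The marked points have no mass, so we regard it as a measure on $\mathbb R\setminus\{0\}$, with the vague topology.

### The two inputs

**Input A** (Sheffield [S, Theorem 1.8]). *Let $\gamma\in(0,2)$. An independent $\mathrm{SLE}_{\gamma^2}$ from $0$ to $\infty$ cuts a $(\gamma,\gamma-2/\gamma)$-wedge into two independent $(\gamma,\gamma)$-wedges, whose boundary lengths along the curve agree.*

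**Input B** (Aru–Powell–Sepúlveda [APS, Theorem 1.1 and §4.1]). *As $\gamma\uparrow2$, $\nu_\Gamma^\gamma\to\nu^2_\Gamma$ vaguely on $\mathbb R$, in probability.*

In Input A and in the Theorem, the embedding of the uncut wedge is irrelevant. An SLE dilated by a function of an independent field is still an SLE independent of that field.

The difference $w^{\gamma,a}-\Gamma$ is a function that is jointly continuous in $\gamma$, $a$ and $z\in\overline{\mathbb H}\setminus\{0\}$. So Input B gives, whenever $\gamma_n\uparrow2$ and $a_n\to a$,
$$\big(w^{\gamma_n,a_n},\ \nu^{\gamma_n}_{w^{\gamma_n,a_n}}\big)\longrightarrow\big(w^{2,a},\ \nu^2_{w^{2,a}}\big)\quad\text{in probability.}\tag{2}$$

## 3. The two sides of the curve converge

Fix $\gamma_n\in[1,2)$ with $\gamma_n\uparrow\gamma_\infty=2$. For $n\le\infty$ let $\eta_n$ be the $\mathrm{SLE}_{\gamma_n^2}$ driven by $\gamma_n\beta$. Here $\beta$ is a single Brownian motion, independent of $(\Gamma,\mathbf B,B)$.

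By [RS], these curves are simple, meet $\mathbb R$ only at $0$, and tend to $\infty$. So their left and right sides $D_n^-$ and $D_n^+$ are Jordan domains in the sphere. Let $\varphi_n^\pm:\mathbb H\to D_n^\pm$ be the conformal map fixing $0$, $\pm1$ and $\infty$. For $t>0$ put
$$x_n^\pm(t)=(\varphi_n^\pm)^{-1}(\eta_n(t))\in\mathbb R\setminus\{0\}.$$

**Lemma 1.** *In probability, $\varphi_n^\pm\to\varphi_\infty^\pm$ locally uniformly in $\mathbb H$, and $x_n^\pm(t)\to x^\pm_\infty(t)$ for each $t>0$.*

Related continuity results appear in [KS, BMS]. We give a direct proof. The quantities in Step 2 are standard in boundary estimates for SLE; see for example [L].

*Proof.* By symmetry we treat only the right side. We drop the index $n$, and write $\kappa\in[1,4]$, $W$ and $g_T$ for the parameter, the driving function and the Loewner maps. Set
$$F_T(z)=\frac{g_T(z)-g_T(1)}{g_T'(1)}.$$
For $0\le t<T$, let $y_T(t)<0$ be the image under $F_T$ of the right side of $\eta(t)$.

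Let $F:D^+\to\mathbb H$ be the conformal map with $F(1)=0$, $F'(1)=1$ and $F(\infty)=\infty$, and put $y(t)=F(\eta(t))<0$. Then
$$\varphi^+(z)=F^{-1}\big(y(0)(1-z)\big),\qquad x^+(t)=1-y(t)/y(0).$$
So it suffices to prove convergence of $F^{-1}$ and of $y(t)$ for each $t\ge0$.

*Step 1: for fixed $T$, both $F_T^{-1}$ and $y_T(t)$ converge almost surely to their values at $n=\infty$.*

Solutions of Loewner's equation that avoid the singularity depend continuously on the starting point and the driving function. This applies to the backward flow from $\mathbb H$, which gives $g_T^{-1}$ locally uniformly. It also applies to the forward flow from real points, which are never swallowed. This gives $g_T(1)$ and $g_T'(1)$.

The image under $g_T$ of the right side of $\eta(t)$ is the limit, as $\varepsilon\downarrow0$, of the forward flow started from $W_t+\varepsilon$ at time $t$. The flow contracts distances between real points to the right of $W$. So this approximation has error at most $\varepsilon$ for every $n$, and $y_T(t)$ converges too.

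*Step 2: $\mathbb E\log\big(1/\operatorname{dist}(1,\eta)\big)\le5$ for every $n\leq\infty$.*

Put
$$U_t=g_t(1)-W_t,\qquad V_t=g_t(\tfrac12)-W_t,\qquad J_t=\frac{U_t-V_t}{U_t},\qquad \Upsilon_t=\frac{U_t-V_t}{g_t'(1)} .$$
Then $0<V<U$ and $0<J<1$. By reflection, $g_t^{-1}$ is univalent on the disc of radius $U_t-V_t$ about $g_t(1)$, and it omits $\eta[0,t]$ there. Koebe's quarter theorem gives $\operatorname{dist}(1,\eta[0,t])\ge\Upsilon_t/4$.

Loewner's equation gives
$$d\log(1/\Upsilon)=\frac{2J}{UV}\,dt.\tag{3}$$
By Itô's formula and $\kappa\le 4$, the drift of $\sqrt J$ is
$$\sqrt J\,\Big(-\frac1{UV}+\frac{3\kappa/8-1}{U^2}\Big)\le-\frac{\sqrt J}{2UV}\le-\frac{J}{2UV}.$$
Hence $4\sqrt J+\log(4/\Upsilon)$ is a nonnegative local supermartingale. It starts from $2\sqrt2+\log8<5$, which proves the claim.

*Step 3: as $T\to\infty$, $F_T^{-1}\to F^{-1}$ and $y_T(t)\to y(t)$ in probability, uniformly in $n\le\infty$.*

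Let $R_T=\operatorname{dist}\big(0,F_T(\eta[T,\infty))\big)$. By the Markov property and scaling, $R_T=d_T\,U_T/g_T'(1)$, where $d_T\leq1$ has the law of $\operatorname{dist}(1,\eta)$. We have $g_T'(1)\le1$, and $U/\sqrt\kappa$ is a Bessel process of dimension $1+4/\kappa\ge2$. With Step 2, this shows that $R_T\to\infty$ in probability, uniformly in $n$.

Consider $\Psi_T=F\circ F_T^{-1}:F_T(D^+)\to\mathbb H$. By reflection it is univalent on $\{|z|<R_T\}$, with $\Psi_T(0)=0$ and $\Psi_T'(0)=1$. Koebe's theorems give
$$|\Psi_T(z)-z|+|\Psi_T^{-1}(z)-z|\le C|z|^2/R_T\qquad(|z|\le R_T/8).\tag{4}$$

Since $F^{-1}=F_T^{-1}\circ\Psi_T^{-1}$, the Schwarz–Pick lemma bounds the hyperbolic distance in $\mathbb H$ between $F^{-1}(z)$ and $F_T^{-1}(z)$ by that between $\Psi_T^{-1}(z)$ and $z$. So (4) gives the first convergence, locally uniformly in $z$.

Next, $y(t)=\Psi_T(y_T(t))$. The computation (3), with the right side of $\eta(t)$ in place of $\frac12$, shows that $|y_T(t)|$ decreases in $T$. For $T\ge t+1$ it is therefore at most $|y_{t+1}(t)|$, which is tight in $n$ by Step 1. So (4) gives the second convergence.

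Steps 1 and 3 together prove the lemma. ∎

## 4. A smoothed boundary length

Fix a smooth probability density $\rho$ with compact support in $\mathbb H\cap\{|z-1|<\frac12\}$. For a field $k$ and $r\in(0,\infty]$, define
$$A_k(r)=\int_0^r\exp\langle k\bullet x,\rho\rangle\,\frac{dx}x\ \in(0,\infty].$$
This is nondecreasing in $r$. By Fatou's lemma it is lower semicontinuous in $(k,Q)$. Under dilations it transforms like the length of $[0,r]$:
$$A_{k\bullet\lambda}(r)=A_k(\lambda r).\tag{5}$$

**Lemma 2.**

(a) *Let $\gamma\in[1,2]$, $a\in[0,4]$ and $w=w^{\gamma,a}$. Let $\varphi:\mathbb H\to\mathbb H$ be a deterministic univalent map. Suppose that it extends continuously to $(0,\infty)$ as an increasing homeomorphism of $(0,\infty)$ fixing $1$. Then, for a constant $C$ depending only on $\rho$,*
$$\mathbb E\,A_{w\bullet\varphi}(r)\le C\,\big(1+|\log\varphi(r)|\big)^{-1/2}\qquad(0<r\le1).$$

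(b) *Almost surely, $A_{w^{2,0}}(\infty)=\infty$.*

*Proof.* (a) First,
$$\mathbb E\,e^{X^a_s}\le C(1+|s|)^{-3/2}\qquad(s\ge-4).\tag{6}$$
This is clear for $s\le1$. For $s\ge1$, the density of $\mathbf B_{2s}+as\,\mathbf e$ is at most $(4\pi s)^{-3/2}$, and $e^{-|v|}$ is integrable on $\mathbb R^3$.

Fix $x\in(0,1]$ and put
$$\psi(z)=\frac{\varphi(xz)}{\varphi(x)},\qquad\delta=\psi'(1)=\frac{x\varphi'(x)}{\varphi(x)}.$$
By reflection, $\psi$ is univalent on $\{|z-1|<1\}$ and omits $0$. The quarter theorem gives $\delta\le4$, and $|\psi'/\psi|\le8$ on $\{|z-1|<\frac12\}$. Together with the distortion theorem, this gives for $z,z'$ in the smaller disc
$$\big|\log|\psi(z)|\big|\le4,\qquad|\psi'(z)|\le C\delta,\qquad|\psi(z)-\psi(z')|\ge\delta|z-z'|/C.\tag{7}$$

By the definition of $w$,
$$\big((w\bullet\varphi)\bullet x\big)(z)=\Gamma^\circ\big(\varphi(x)\psi(z)\big)+X^a_{-\log\varphi(x)-\log|\psi(z)|}+Q\log\Big|\frac{\psi'(z)}{\psi(z)}\Big|.$$
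The three terms are independent. Integrate each against $\rho$ and take the mean of its exponential.

- The first becomes a centred Gaussian variable. Its variance is at most $2\log(1/\delta)+C$, by (1) and (7). It contributes at most $C\delta^{-1}$.
- The second contributes at most $C(1+|\log\varphi(x)|)^{-3/2}$, by Jensen's inequality, (6) and (7).
- The third is deterministic and contributes at most $C\delta^Q$, by (7).

Since $2\le Q\le\frac52$ and $\delta\le4$, we have $\delta^{Q-1}\le 2\delta$. Therefore
$$\mathbb E\,A_{w\bullet\varphi}(r)\le C\int_0^r\big(1+|\log\varphi(x)|\big)^{-3/2}\,\frac{\varphi'(x)}{\varphi(x)}\,dx=2C\big(1+|\log\varphi(r)|\big)^{-1/2}.$$

(b) We have
$$\langle w^{2,0}\bullet e^u,\rho\rangle=Y_u+\int X^0_{-u-\log|z|}\,\rho(z)\,dz,$$
where $Y$ is continuous, stationary and independent of $X^0$. Also $\big|\log|z|\big|<1$ on the support of $\rho$.

At negative times $X^0$ is a driftless Brownian motion. So for each $M$ there is almost surely a least integer $j\ge1$ such that $X^0\ge M$ on $[-j-2,-j+1]$. Then
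$$A_{w^{2,0}}(\infty)\ge e^M\int_j^{j+1}e^{Y_u}\,du.$$
The integral is positive. Its law does not depend on $M$, because $j$ is independent of $Y$. Let $M\to\infty$. ∎

## 5. Proof of the Theorem

Let
$$a_n=\frac2{\gamma_n}-\frac{\gamma_n}2\to0,\qquad b_n=\frac4{\gamma_n}-\frac{\gamma_n}2\to1.$$
Both lie in $[0,4]$. For $n\le\infty$, the field $h_n=w^{\gamma_n,b_n}$ describes a $(\gamma_n,\gamma_n-2/\gamma_n)$-wedge independent of $\eta_n$. We may take $(h,\eta)=(h_\infty,\eta_\infty)$. For objects with index $n$, the operations $\bullet$ and $A$ use the value of $Q$ belonging to $\gamma_n$.

The surfaces on the two sides of $\eta_n$ are parametrized on $\mathbb H$ by $k_n^\pm=h_n\bullet\varphi_n^\pm$. By (2) and Lemma 1,
$$k_n^\pm\to k_\infty^\pm\quad\text{and}\quad x_n^\pm(t)\to x_\infty^\pm(t)\qquad\text{in probability.}\tag{8}$$

For $n<\infty$, Input A says that the last-exit embeddings $w_n^-$ and $w_n^+$ of these surfaces are independent copies of $w^{\gamma_n,a_n}$. Thus
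$$k_n^\pm=w_n^\pm\bullet\lambda_n^\pm\tag{9}$$
for some random $\lambda_n^\pm>0$.

Let $\nu_n^\pm=\nu^{\gamma_n}_{w_n^\pm}$, and let $I_n^\pm(s,t)$ be the closed interval with endpoints $x_n^\pm(s)$ and $x_n^\pm(t)$. Input A also says that the two lengths of $\eta_n[s,t]$ agree:
$$\nu_n^-\big(\lambda_n^-I_n^-(s,t)\big)=\nu_n^+\big(\lambda_n^+I_n^+(s,t)\big)\qquad(0<s<t).\tag{10}$$

**Step 1: the sequences $\lambda_n^\pm$ are tight in $(0,\infty)$.**

By reflection symmetry it is enough to treat the sign $+$, which we omit. By (5) and (9),
$$A_{w_n}(\lambda_n)=A_{k_n}(1).$$
So for $r<1<R$ and $\varepsilon,M>0$,
$$\begin{aligned}
\mathbb P(\lambda_n<r)&\le\mathbb P\big(A_{k_n}(1)\le\varepsilon\big)+\mathbb P\big(A_{w_n}(r)>\varepsilon\big),\\
\mathbb P(\lambda_n>R)&\le\mathbb P\big(A_{w_n}(R)\le M\big)+\mathbb P\big(A_{k_n}(1)>M\big).
\end{aligned}$$

For the first term in each line, use lower semicontinuity of $A$ and the portmanteau theorem, with (8) and (2) respectively. For the second term, use Markov's inequality and Lemma 2(a). In the first line, apply that lemma to $w_n$ and the identity map. In the second line, apply it to $h_n$ and $\varphi_n^+$, conditionally on $\eta_n$. We obtain
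$$\begin{aligned}
\limsup_n\mathbb P(\lambda_n<r)&\le\mathbb P\big(A_{k_\infty}(1)\le\varepsilon\big)+\frac{C}{\varepsilon\sqrt{1+|\log r|}},\\
\limsup_n\mathbb P(\lambda_n>R)&\le\mathbb P\big(A_{w^{2,0}}(R)\le M\big)+\frac CM.
\end{aligned}$$
The first bound tends to $0$ as $r\to0$ and then $\varepsilon\to0$, because $A_{k_\infty}(1)>0$. The second tends to $0$ as $R\to\infty$ and then $M\to\infty$, by Lemma 2(b).

**Step 2: passage to the limit.**

By (2), (8) and Step 1, the tuples
$$\big(k_n^\pm,\ (x_n^\pm(t))_{t\in\mathbb Q_{>0}},\ w_n^\pm,\ \nu_n^\pm,\ \lambda_n^\pm\big),$$
with both signs included, form a tight sequence. Pass to a subsequence that converges in law. By Skorokhod's representation theorem, we may assume that it converges almost surely to a limit $(k^\pm,x^\pm,w^\pm,\nu^\pm,\lambda^\pm)$, with $\lambda^\pm\in(0,\infty)$. Then:

- by (8), $(k^-,k^+,x^-,x^+)$ has the law of $(k_\infty^-,k_\infty^+,x_\infty^-,x_\infty^+)$;
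- by (2), $w^-$ and $w^+$ are independent copies of $w^{2,0}$, and $\nu^\pm=\nu^2_{w^\pm}$ almost surely.

Letting $n\to\infty$ in (9) gives
$$k^\pm=w^\pm\bullet\lambda^\pm.$$
So $k^-$ and $k^+$ parametrize independent $(2,2)$-wedges, with last-exit embeddings $w^-$ and $w^+$.

For rational $0<s<t$, the intervals in (10) converge to compact intervals $\lambda^\pm I^\pm(s,t)\subset\mathbb R\setminus\{0\}$. The measures $\nu_n^\pm$ converge vaguely to the atomless measures $\nu^2_{w^\pm}$. Hence
$$\nu^2_{w^-}\big(\lambda^-I^-(s,t)\big)=\nu^2_{w^+}\big(\lambda^+I^+(s,t)\big).\tag{11}$$

By uniqueness of the last-exit embedding, $w^\pm$ and $\lambda^\pm$ are determined by $k^\pm$. Both conclusions therefore concern only the law of $(k^-,k^+,x^-,x^+)$, so they hold for the original pair $(h,\eta)$.

Thus the surfaces $(D^\pm,h|_{D^\pm},0,\infty)$ are independent $(2,2)$-wedges. By (11), they almost surely give the same length to $\eta[s,t]$ for all rational $0<s<t$. These arcs determine the two length measures on $\eta$, so the measures coincide. ∎
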